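\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bS}{\mathbf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
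\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bx}{\mathbf x}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\Op}{\operatorname{Op^w}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Growth of Sobolev norms for quantum harmonic oscillators\\ on $\R^d$ with arbitrary frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$\im\pa_t u=\frac12\sum_{j=1}^d\nu_j(-\pa_{x_j}^2+x_j^2)u+V(\omega t,x,D)u,\qquad x\in\R^d,$$
where $V$ is a selfadjoint pseudodifferential operator of order zero, periodic or quasi-periodic in time. We determine, in every dimension, the frequencies for which instability holds on an open and dense set of perturbations. If $\nu\cdot k\in\omega\cdot\Z^n$ for some nonzero $k\in\N_0^d$, then for an open and dense set of $V$ and an open and dense set of initial data the $\cH^s$ norm grows at the maximal rate $t^s$. If there is no such $k$, every solution is $o(t^s)$ and the perturbations having only bounded solutions are dense, although those having an unbounded solution are residual. No Diophantine condition is assumed. For the isotropic oscillator we also obtain the rate $t^s$ for generic bounded, time periodic multiplication potentials $V(t,x)$. The proofs rest on an escape function built at a maximum of the resonant average and on an almost monotone observable.
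\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of the solutions of
\begin{equation}\label{eq}
\im\pa_t u=\nu\cdot K\,u+V(\omega t,x,D)u,\qquad x\in\R^d,\qquad K_j:=\tfrac12(-\pa_{x_j}^2+x_j^2).
\end{equation}
Here $\nu\in\R^d$, the vector $\omega\in\R^n$ has rationally independent components, and $V(\varphi,x,D)$, $\varphi\in\T^n$, is a selfadjoint pseudodifferential operator of order zero. We measure solutions in the spaces $\cH^s$ with norms
$$\|u\|_s:=\|H_0^su\|_{L^2},\qquad H_0:=K_1+\dots+K_d .$$
These norms are conserved if $V=0$, and they never grow faster than $t^s$ \cite{MR}.

Langella, Maspero and Rotolo \cite{LMR} proved that, for $d=2$, $\nu=(1,1)$ and $\omega=1$, an open and dense set of perturbations has a solution growing like $t^s$. The same statement for $d=1$ is due to Maspero \cite{Mas23}. Our aim is to decide for which $d$, $\nu$ and $\omega$ it is true. We say that $(\nu,\omega)$ has a \emph{sum resonance} if
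\begin{equation}\label{sumres}
\nu\cdot k+\omega\cdot\ell=0\qquad\text{for some } k\in\N_0^d\setminus\{0\},\ \ell\in\Z^n .
\end{equation}
Roughly stated, the answer is as follows.

\begin{theorem}\label{informal}
Let $d\ge1$. If $(\nu,\omega)$ has a sum resonance, then for an open and dense set of $V$, and an open and dense set of data in $\cH^s$, the solution of \eqref{eq} satisfies $\|u(t)\|_s\asymp t^s$. Otherwise $\|u(t)\|_s=o(t^s)$ for every $V$ and every solution, and for a dense set of $V$ all solutions are bounded.
\end{theorem}

The precise statement is Theorem \ref{main}. The single relation $\nu_1=\omega_1$ suffices for generic instability, whatever the other frequencies are; a relation such as $\nu_1-\nu_2=\omega_1$ does not. Theorem \ref{mult} gives the rate $t^s$ also for generic bounded multiplication potentials. One such potential is $(x_1\cos t+x_2\sin t)/\la x\ra$.

We describe the three difficulties that have to be overcome.

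\emph{The dimension.} Let $h$ be the principal symbol of the resonant average of $V$; it is homogeneous of degree zero. In \cite{LMR} one fixes any regular level of $h$ and perturbs $h$, by means of Peixoto's theorem, until there is a function $a$, homogeneous of degree two, with $\{h,a\}>0$ on that level. In the language of contact geometry this makes the level a convex hypersurface of the sphere \cite{Gir}. That route is closed for $d\ge3$: Chaidez \cite{Cha} has constructed hypersurfaces, in all contact manifolds of dimension at least five, that cannot be $C^2$-approximated by convex ones. However, one level is enough, and we may choose it. We take it just below a nondegenerate maximum of $h$, where $a$ is essentially a product of two linear forms. The model is the classical fact that a round sphere in a Darboux chart is transverse to the contact dilation.

\emph{Partial resonances.} In general $h$ is invariant under a group $G$ of rotations, and a solution can escape at maximal speed only along the zero set $\cC$ of the moment map of $G$. Condition \eqref{sumres} says exactly that $\cC\neq\emptyset$. We maximize $h$ on $\cC$. This set may be singular, so the construction has to work at singular points too.

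\emph{Small divisors.} For Liouville frequencies the equation cannot be conjugated to its average. We treat a harmonic $e^{\im\lambda t}$ as part of the Hamiltonian for $t\ll|\lambda|^{-1}$, and as an oscillation for $t\gg|\lambda|^{-1}$. On states of energy comparable to $t$, the total error this causes is bounded independently of $\lambda$. The effective Hamiltonian then depends on time, so we replace Mourre theory by a propagation observable.

\medskip
\noindent{\bf Related literature.}
The growth of Sobolev norms for linear Schr\"odinger equations was studied by Bourgain \cite{Bou} on the torus. For the harmonic oscillator, the first perturbation of order zero attaining the rate $t^s$ is due to Delort \cite{Del}. Further examples and an abstract criterion based on Mourre estimates are in \cite{Mas19,Mas22}. To our knowledge, genericity was known only in the two cases of \cite{Mas23,LMR}. Related results for transport equations on tori are in \cite{Rot} and in the work of Rivi\`ere and Rotolo discussed there.

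On the side of upper bounds, Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR21} obtain $t^\e$ estimates under Diophantine conditions, and we use one step of their normal form in Section \ref{sec:nonres}. For reducibility results see \cite{BGMR18,GP}. Perturbations that are polynomials of degree at most two in $(x,D)$ are analysed in \cite{BGMR18,LLZ,LZ}.

Maspero and Robert \cite[Section 5]{MR} pose the problem of reaching the bound $t^s$ with a bounded local potential. Faou and Rapha\"el \cite{FR} obtained logarithmic growth with a potential that decays in time. Theorem \ref{mult} solves the problem of \cite{MR}.

Escape functions for Hamiltonians of degree zero come from the work of Colin de Verdi\`ere and Saint-Raymond \cite{CdVSR,CdV}; see also \cite{DZ}. Propagation observables and asymptotic observables are standard tools of scattering theory \cite{SS,DG}. Our Baire arguments are in the spirit of \cite{Sim}.

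\subsection{Main result}

We write $z=(x,\xi)\in\R^{2d}$ and denote by $\Sp$ the unit sphere of $\R^{2d}$. Homogeneous functions are positively homogeneous and, unless stated otherwise, smooth on $\R^{2d}\setminus\{0\}$; cones are subsets of $\R^{2d}\setminus\{0\}$. We put
$$I_j:=\tfrac12(x_j^2+\xi_j^2),\qquad h_0:=I_1+\dots+I_d,\qquad \{f,g\}:=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g=\di g[X_f].$$
For $\theta\in\T^d$, $\phi^\theta$ is the time one flow of $\theta\cdot I$. It rotates the plane $(x_j,\xi_j)$ by the angle $\theta_j$.

\begin{definition}[Symbols]
The space $\bS^\rho$ consists of the $f\in C^\infty(\R^{2d})$ for which all the seminorms
$$\wp^\rho_j(f):=\sum_{|\alpha|\le j}\sup_z\,\la z\ra^{|\alpha|-2\rho}|\pa^\alpha f(z)|$$
are finite, and $\cS^\rho:=\Op(\bS^\rho)$ is the space of their Weyl quantizations. We denote by $\bS^0_*$ the closed subspace of real $f\in\bS^0$ such that $f_0(z):=\lim_{\lambda\to\infty}f(\lambda z)$ exists for every $z\ne0$. We call $f_0$ the \emph{principal symbol} of $f$. By the Arzel\`a--Ascoli theorem the limit holds in $C^\infty(\R^{2d}\setminus\{0\})$.
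\end{definition}

We take $V=\Op(v)$ with $v$ in the Fr\'echet space
$$\cX:=C^r(\T^n;\bS^0_*),\qquad r\in\N_0\cup\{\infty\}\ \text{ fixed, with $r\ge n$ if $n\ge2$}.$$
In the periodic case continuity in time is thus enough. The propagator of \eqref{eq} from time $0$ to time $t$ is denoted by $U(t)$.

Let $\Lambda:=\{k\in\Z^d:\nu\cdot k\in\omega\cdot\Z^n\}$. For $k\in\Lambda$ let $\ell(k)\in\Z^n$ be the solution of $\nu\cdot k+\omega\cdot\ell(k)=0$; it is additive in $k$. The group
$$G:=\{\theta\in\T^d: k\cdot\theta\in2\pi\Z\ \ \forall k\in\Lambda\}$$
acts on $\R^{2d}$ through $\phi^\theta$, and its Lie algebra is $\fg=\Lambda^\perp\subset\R^d$. Let $M(z)$ be the orthogonal projection of $I(z)$ onto $\fg$, and put
$$\cC:=\{z\ne0: M(z)=0\}.$$
In the setting of \cite{LMR} the group $G$ is trivial and $\cC=\R^4\setminus\{0\}$.

\begin{definition}[Resonant average]
For $v\in\cX$ let $v_{\ell,k}(z)$ be the Fourier coefficients of $(\varphi,\theta)\mapsto v(\varphi,\phi^\theta z)$. We set
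$$\la v\ra:=\sum_{k\in\Lambda}v_{\ell(k),k}\in\bS^0_*,$$
and we denote by $h_v$ the principal symbol of $\la v\ra$.
\end{definition}

The map $\theta\mapsto f\circ\phi^\theta$ is smooth with values in $\bS^0$, so the series converges rapidly and $\la v\ra$ depends continuously on $v$. It is the mean in time of $v(\omega t,\phi^{t\nu}z)$. Since $v_{\ell,k}\circ\phi^\theta=e^{\im k\cdot\theta}v_{\ell,k}$, the functions $\la v\ra$ and $h_v$ are $G$-invariant.

\begin{definition}[Escape function]\label{def:escape}
Let $h$ be real and homogeneous of degree zero. A real function $a$, homogeneous of degree two, is an \emph{escape function} for $h$ if there is $z_*\in\cC\cap\Sp$ such that $a(z_*)>0$ and
$$\{h,a\}>0\quad\text{on}\quad\{z\in\cC: h(z)=h(z_*),\ a(z)\ge0\}.$$
\end{definition}

The definition only involves $h$ near the cone $\{a\ge0\}$. We can now state the main theorem.

\begin{theorem}\label{main}
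Let $d,n\ge1$, let $\nu\in\R^d$, and let $\omega\in\R^n$ have rationally independent components. Put
$$\cV:=\{v\in\cX: h_v\text{ has an escape function}\}.$$
\noindent{\bf A.} Suppose that $(\nu,\omega)$ has a sum resonance.
\begin{enumerate}
\item[(i)] {\bf Genericity:} $\cV$ is open and dense in $\cX$.
\item[(ii)] {\bf Instability:} for each $v\in\cV$ there is a closed subspace $\cN\subset L^2$ of infinite codimension with the following property. For every $s>0$ and every $u_0\in\cH^s\setminus\cN$ there is $C>0$ such that the solution with datum $u_0$ satisfies
\begin{equation}\label{growth}
C^{-1}\la t\ra^s\le\|u(t)\|_s\le C\la t\ra^s\qquad\forall t\ge0 .
\end{equation}
\end{enumerate}
\noindent{\bf B.} Suppose that $(\nu,\omega)$ has no sum resonance.
\begin{enumerate}
\item[(iii)] {\bf No maximal growth:} $\|U(t)\|_{\cL(\cH^s)}=o(t^s)$ as $t\to+\infty$, for all $v\in\cX$ and $s>0$.
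\item[(iv)] {\bf Density of stability:} for $v$ in a dense subset of $\cX$, $\sup_{t\in\R}\|U(t)\|_{\cL(\cH^s)}<\infty$ for all $s>0$.
\item[(v)] {\bf Residual instability:} for $v$ in a residual subset of $\cX$ and all $s>0$, one has $\limsup_{t\to+\infty}\|u(t)\|_s=\infty$ for a residual set of data in $\cH^s$.
\end{enumerate}
\end{theorem}

The set $\cH^s\setminus\cN$ is open and dense in $\cH^s$, and it contains infinitely many Hermite functions. The space $\bS^0_*$ contains the real classical symbols of \cite{LMR}. The perturbations used to prove (i) are classical, so part A holds in that smaller class as well.

Multiplication operators do not belong to $\cS^0$, unless they are constant, and require a separate statement. Let $\mathbf P$ be the Fr\'echet space of real $V\in C^\infty(\R^d)$ such that $|\pa^\alpha V(x)|\le C_\alpha\la x\ra^{-|\alpha|}$ for all $\alpha$ and $V_0(x):=\lim_{\lambda\to\infty}V(\lambda x)$ exists for all $x\ne0$.

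\begin{theorem}\label{mult}
Let $d\ge1$. There is an open and dense set $\cW\subset C^\infty(\T;\mathbf P)$ such that, for each $V\in\cW$, the conclusion of Theorem \ref{main}(ii) holds for
$$\im\pa_tu=\tfrac12(-\Delta+|x|^2)u+V(t,x)u .$$
For every $\e>0$, the set $\cW$ contains $\e x\cos t/\la x\ra$ if $d=1$, and $\e(x_1\cos t+x_2\sin t)/\la x\ra$ if $d\ge2$.
\end{theorem}

\begin{remark}
(a) The bound in (iii) cannot be improved without arithmetic assumptions; see Proposition \ref{prop:sharp}.

(b) The subspace $\cN$ cannot be dispensed with. Take $\nu=(1,\dots,1)$, $\omega=1$, and let $2V$ be the projector onto the ground state. Then $U(2\pi)$ has a simple isolated eigenvalue in $\cH^s$. It persists under small perturbations of $v$ and gives a bounded solution.

(c) We do not characterize the individual symbols for which \eqref{growth} occurs. Membership in $\cV$ is only proved to be sufficient.
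\end{remark}

\noindent{\bf Plan of the paper.} Section \ref{sec:prel} collects the symbolic calculus and an averaging lemma, whose proof is in Appendix \ref{app}. In Section \ref{sec:escape} we construct the escape function. Items (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{sec:generic} and \ref{sec:growth}, part B in Section \ref{sec:nonres}, and Theorem \ref{mult} in Section \ref{sec:mult}.

\section{Preliminaries}\label{sec:prel}

\subsection{Symbolic calculus}

An operator norm without subscript is that of $\cL(L^2)$. We write $\wp(f)$ for a seminorm $\wp^0_j(f)$ whose index is independent of time and may change from line to line. For the following facts see \cite{Shu}, \cite[Sections 18.5--18.6]{Hor} and \cite[Chapter 4]{Zwo}.

\begin{proposition}\label{calc}
Let $f\in\bS^\rho$ and $g\in\bS^{\rho'}$.
\begin{enumerate}
\item[(a)] $\|\Op(f)\|_{\cL(\cH^s,\cH^{s-\rho})}\le C\wp^\rho_N(f)$ for some $N$.
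\item[(b)] The operators $\Op(f)\Op(g)$, $\im[\Op(f),\Op(g)]$ and $\im[\Op(f),\Op(g)]-\Op(\{f,g\})$ lie in $\cS^{\rho+\rho'}$, $\cS^{\rho+\rho'-1}$ and $\cS^{\rho+\rho'-3}$ respectively, and depend continuously on $(f,g)$.
\item[(c)] (Exact Egorov theorem.) $e^{\im\theta\cdot K}\Op(f)e^{-\im\theta\cdot K}=\Op(f\circ\phi^\theta)$. This holds for any tempered symbol.
\item[(d)] (Sharp G\aa rding inequality.) If $f\in\bS^1$ and $f\ge0$, then $\Op(f)\ge-C\wp^1_N(f)$ for some $N$.
\item[(e)] Suppose instead that $f,g\in C_b^\infty(\R^{2d})$. Let $f\#_mg$ be the sum of the terms of order less than $m$ in the Moyal expansion $fg+\frac1{2\im}\{f,g\}+\cdots$. Then, for some $N$, $\|\Op(f)\|\le C\|f\|_{C^N}$ and
$$\|\Op(f)\Op(g)-\Op(f\#_mg)\|\le C\sum_{|\alpha|+|\beta|=m}\|\pa_x^\alpha\pa_\xi^\beta f\|_{C^N}\|\pa_\xi^\alpha\pa_x^\beta g\|_{C^N}.$$
\end{enumerate}
\end{proposition}

In Section \ref{sec:nonres} we also use two facts of functional calculus. The first follows from the spectral invariance of the algebra $\cS^0$ \cite{BC}. The second is the semiclassical functional calculus \cite[Chapter 8]{DS} with $\hbar=1/E$.

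\begin{proposition}\label{func}
\begin{enumerate}
\item[(a)] If $X\in C^\infty(\T^n;\cS^0)$ is selfadjoint, then $(\sigma,\varphi)\mapsto e^{\im\sigma X(\varphi)}$ is smooth with values in $\cS^0$.
\item[(b)] If $\mu\in(0,\infty)^d$ and $\chi\in C_c^\infty(\R)$, the operators $\chi(\mu\cdot K/E)$, $E\ge1$, have Schwartz symbols and form a bounded subset of $\cS^0$.
\end{enumerate}
\end{proposition}

\subsection{Averaging without Diophantine conditions}

The function $\psi(t):=e^{\im t\nu\cdot K}u(t)$ has the same $\cH^s$ norms as $u(t)$, and it solves
\begin{equation}\label{inter}
\im\pa_t\psi=W(t)\psi,\qquad W(t):=\Op(w(t)),\qquad w(t,z):=v(\omega t,\phi^{t\nu}z).
\end{equation}
This is a linear differential equation with bounded coefficients in each $\cH^s$. For $m\in\N$ we have $\frac{\di}{\di t}\|\psi\|_{m/2}^2=\la\im[W,H_0^m]\psi,\psi\ra\le C\|\psi\|^2_{(m-1)/2}$. Induction on $m$ and interpolation give the bound of \cite{MR},
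\begin{equation}\label{upper}
\|U(t)\|_{\cL(\cH^s)}\le C_s\la t\ra^s,\qquad s,t\ge0 .
\end{equation}
The next lemma takes the place of a normal form. It is proved in Appendix \ref{app}.

\begin{lemma}\label{aver}
For every $v\in\cX$ there are real symbols $b,f\in C^1([1,\infty);\bS^0)$ such that
$$w(t)=\la v\ra+b(t)+\dot f(t)$$
and, for every seminorm $\wp$ of $\bS^0$,
\begin{equation}\label{bf}
\lim_{t\to\infty}\Big(\wp(b(t))+\frac{\wp(f(t))}t\Big)=0,\qquad \int_1^\infty\Big(\wp(\dot b(t))+\frac{\wp(f(t))}{t^2}\Big)\di t<\infty .
\end{equation}
\end{lemma}

\subsection{The geometric meaning of a sum resonance}

\begin{lemma}\label{altern}
If $(\nu,\omega)$ has a sum resonance, then $\cC\ne\emptyset$. Otherwise $\fg$ contains a vector $\mu\in(0,\infty)^d$.
\end{lemma}

\begin{proof}
If $k$ is as in \eqref{sumres}, any $z$ with $I(z)=k$ lies in $\cC$. Suppose next that $\operatorname{span}_\R\Lambda$ meets the simplex $\{y\in[0,\infty)^d:\sum y_j=1\}$. The intersection is a rational polytope, so it has a rational vertex, and a positive integer multiple of this vertex belongs to $\Lambda$. This is a sum resonance. If there is none, the simplex is therefore disjoint from $\operatorname{span}_\R\Lambda$, and a separating linear form gives $\mu$.
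\end{proof}

\section{Construction of the escape function}\label{sec:escape}

The result of this section is local, which will matter in Section \ref{sec:mult}.

\begin{proposition}\label{prop:escape}
Let $z_0\in\cC\cap\Sp$, and let $\Gamma_0$ be an open $G$-invariant cone containing $z_0$. Let $h\in C^\infty(\Gamma_0)$ be real, $G$-invariant and homogeneous of degree zero. Assume that, for some $c>0$,
\begin{equation}\label{nondeg}
h(z_0)-h(z)\ge c\,\dist(z,Gz_0)^2\qquad\forall z\in\cC\cap\Sp\cap\Gamma_0 .
\end{equation}
Then $h$ has an escape function $a$ with $\{a\ge0\}\subset\Gamma_0$.
\end{proposition}

We first fix some notation. Let $J(x,\xi):=(\xi,-x)$ and $\Omega(y,y'):=y\cdot Jy'$, so that $\Omega(X_f,\cdot)=\di f$. For $\gamma\in\fg$ let $A_\gamma z$ be the linear Hamiltonian vector field of $\gamma\cdot I=\gamma\cdot M$. Then
\begin{equation}\label{moment}
\Omega(A_\gamma z,y)=\gamma\cdot\di M(z)[y].
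\end{equation}
The cone $\cO:=\R_+Gz_0$ is a submanifold, with tangent space $T_0=\R z_0+\{A_\gamma z_0:\gamma\in\fg\}$ at $z_0$. By homogeneity, \eqref{nondeg} gives
\begin{equation}\label{nondeg2}
h(z_0)-h(z)\ge c'\dist(z,\cO)^2\qquad\text{for $z\in\cC$ near $z_0$}.
\end{equation}

Let $G_0\subset G$ be the stabilizer of $z_0$, and let $\mathfrak m$ be a complement of its Lie algebra in $\fg$. Let $E$ be the space of vectors fixed by $G_0$. It is a sum of coordinate planes $(x_j,\xi_j)$, and it contains $\cO$. Averaging over $G_0$ is the orthogonal projection onto $E$, so
\begin{equation}\label{invform}
\text{every $G_0$-invariant linear form vanishes on }E^\perp .
\end{equation}
For $\gamma$ in the Lie algebra of $G_0$, the function $\gamma\cdot M$ vanishes identically on $E$. For $\gamma\in\mathfrak m\setminus\{0\}$, its gradient at $z_0$ is the nonzero vector $-JA_\gamma z_0\in E$. Hence $\cC\cap E$ is a submanifold near $z_0$, with tangent space
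$$T:=E\cap\ker\di M(z_0)\supset T_0 .$$
By \eqref{invform}, $\ker\di M(z_0)=T\oplus E^\perp$.

\begin{proof}[Proof of Proposition \ref{prop:escape}]
\underline{Step 1: reduction to a critical point.} The point $z_0$ is a local maximum of $h$ on $\cC\cap E$. Thus there is $\gamma\in\mathfrak m$ with $\di h(z_0)=\gamma\cdot\di M(z_0)$ on $E$, and by \eqref{invform} this holds on $\R^{2d}$. The function $h-\gamma\cdot M/|z|^2$ is $G$-invariant, homogeneous of degree zero and critical at $z_0$. On $\cC$ it has the same values as $h$, and the same Poisson bracket with any $G$-invariant function. Our escape function will be $G$-invariant near $\cO$, which is the only place where the bracket is needed. We may therefore assume that $\di h(z_0)=0$.

\underline{Step 2: a quadratic model.} Let $B$ be the Hessian of $-h$ at $z_0$. It is $G_0$-invariant, and its kernel contains $T_0$ because $\di h=0$ on $\cO$. Applying \eqref{nondeg2} along curves in $\cC\cap E$, we see that $B$ is positive definite on $T/T_0$.

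The linear form $L_0:=\Omega(z_0,\cdot)$ vanishes on $T_0$, by \eqref{moment} and $M(z_0)=0$. It does not vanish on $T$, since $Jz_0\in T$ and $L_0(Jz_0)=-1$. So there are $z_1\in T$ and $\kappa>0$ such that $L_0(z_1)=1$ and
\begin{equation}\label{dual}
B(z_1,y)=\kappa L_0(y)
\end{equation}
for all $y\in T$. By \eqref{invform} both sides vanish on $E^\perp$, so \eqref{dual} holds for all $y\in\ker\di M(z_0)$. Define
$$L_1:=\Omega(z_1,\cdot),\qquad a_0:=L_0L_1 .$$
Then $a_0$ is $G_0$-invariant and $X_{a_0}(z)=L_1(z)z_0+L_0(z)z_1$. Since $L_0(z_0)=0$ and $L_1(z_0)=-1$,
$$X_{a_0}(z)+z=y+L_1(y)z_0+L_0(y)z_1\qquad\text{for }z=z_0+y .$$
We also have $\di h(z)[z]=0$, $\di h(z)=-B(y,\cdot)+O(|y|^2)$ and $B(\cdot,z_0)=0$. Therefore
$$\{h,a_0\}(z)=-\di h(z)[X_{a_0}(z)+z]=B(y,y)+L_0(y)B(y,z_1)+O(|y|^3).$$

From now on let $z=z_0+y\in\cC$, with $y\in T_0^\perp$ small. As $M(z)=M(z_0)=0$,
\begin{equation}\label{almost}
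\di M(z_0)[y]=O(|y|^2).
\end{equation}
Thus $y$ lies within $O(|y|^2)$ of $\ker\di M(z_0)$, and \eqref{dual} gives $B(y,z_1)=\kappa L_0(y)+O(|y|^2)$. Moreover $B(y,y)=2(h(z_0)-h(z))+O(|y|^3)$ and $\dist(z,\cO)=|y|+O(|y|^2)$. By \eqref{nondeg2} we conclude that
\begin{equation}\label{model}
\{h,a_0\}(z)\ge2c'|y|^2-O(|y|^3).
\end{equation}

\underline{Step 3: invariant extension.} The group $\R_+\times G$ acts properly on $\R^{2d}\setminus\{0\}$, and a small ball of $z_0+T_0^\perp$ centred at $z_0$ is a slice for this action \cite[Sections 2.3--2.4]{DK}. The restriction of $a_0$ to the slice is $G_0$-invariant. It therefore extends to a smooth $G$-invariant function $a_1$, homogeneous of degree two, on a conic neighbourhood of $\cO$.

Let $z=z_0+y$ be as above. The form $\di(a_1-a_0)(z)$ vanishes on $T_0^\perp$, and by Euler's identity it vanishes on $z$. For $\gamma\in\mathfrak m$, the invariance of $a_1$ and \eqref{moment} give
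$$\di(a_1-a_0)(z)[A_\gamma z]=L_1(z)\,\gamma\cdot\di M(z_0)[y]+L_0(y)\,\gamma\cdot\di M(z)[z_1]=O(|y|^2).$$
Here we used \eqref{almost} and $\di M(z_0)[z_1]=0$. The three spaces $T_0^\perp$, $\R z$ and $\{A_\gamma z:\gamma\in\mathfrak m\}$ span $\R^{2d}$, uniformly for small $y$. Hence $\di(a_1-a_0)(z)=O(|y|^2)$. Since $\di h(z)=O(|y|)$, the estimate \eqref{model} also holds for $a_1$. By invariance, there is a conic neighbourhood $\Gamma_1\subset\Gamma_0$ of $\cO$ such that
$$\{h,a_1\}>0\quad\text{on}\quad(\cC\cap\Gamma_1)\setminus\cO .$$

\underline{Step 4: choice of the level.} Let $\zeta$ be homogeneous of degree zero, with values in $[0,1]$, supported in $\Gamma_1$, and equal to $1$ on an open cone $\Gamma_2\supset\cO$. Put $a:=\zeta a_1-(1-\zeta)h_0$, so that $\{a\ge0\}\subset\Gamma_1$.

Let $z_*$ be the image of $z_0$ under the flow of $h_0$ at a small time $\sigma>0$. Then $z_*\in\cC\cap\Sp$. Since $\di a(z_0)=\di a_0(z_0)=-L_0$, we have $a(z_*)=\sigma+O(\sigma^2)>0$. As $a$ vanishes on $\cO$, it follows that $z_*\notin\cO$, and so $h(z_*)<h(z_0)$. For $\sigma$ small, \eqref{nondeg} shows that the set $\{z\in\cC\cap\Gamma_0:h(z)=h(z_*)\}$ is contained in $\Gamma_2\setminus\cO$. There $\{h,a\}=\{h,a_1\}>0$.
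\end{proof}

\begin{remark}
Suppose that $G$ is trivial and that $\{h,a\}>0$ on $h^{-1}(\mathcal I)$ for an open interval $\mathcal I$ in the range of $h$, as is required in \cite{LMR}. Then $a$ is an escape function in our sense. Otherwise $a\le0$ on $h^{-1}(\mathcal I)$, and hence $a<0$ there, because $a$ increases strictly along the flow of $h$. After shrinking $\mathcal I$ and modifying $a$ elsewhere, we may assume $a<0$ everywhere. Take $\Phi$ nondecreasing and nonconstant, with $\Phi'$ supported in $\mathcal I$. Then $\{\Phi(h),a\}$ is nonnegative and not identically zero. But its mean on $\{a=-1\}$ for the Liouville measure is zero, a contradiction.
\end{remark}

\section{Genericity of the set $\cV$}\label{sec:generic}

We assume \eqref{sumres} and prove Theorem \ref{main}(i).

\subsection{The set $\cV$ is open}\label{sec:open}

Let $a$ be an escape function for $h_v$, with base point $z_*$, and let $v_j\to v$ in $\cX$. Then $h_{v_j}\to h_v$ in $C^\infty(\Sp)$. Suppose that, for infinitely many $j$, the pair $(a,z_*)$ fails Definition \ref{def:escape} for $h_{v_j}$. Then there are points $z_j\in\cC\cap\Sp$ with
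$$h_{v_j}(z_j)=h_{v_j}(z_*),\qquad a(z_j)\ge0,\qquad\{h_{v_j},a\}(z_j)\le0 .$$
A limit point of $(z_j)$ contradicts Definition \ref{def:escape} for $h_v$.

\subsection{The set $\cV$ is dense}

Let $v\in\cX$. By Lemma \ref{altern} the compact set $\cC\cap\Sp$ is not empty. Let $z_0$ be a maximum point of $h_v$ on it. The function $\dist(\cdot,Gz_0)^2$ is $G$-invariant, and it is smooth near the submanifold $Gz_0$. Truncating it, we obtain a $G$-invariant function $g_0$, homogeneous of degree zero, with $g_0(z_0)=0$ and $g_0\ge c\dist(\cdot,Gz_0)^2$ on $\Sp$. Let $g$ be the product of $g_0$ with a radial cutoff that vanishes near the origin and equals $1$ for $|z|\ge1$.

Expand $g\circ\phi^\theta=\sum_kg_ke^{\im k\cdot\theta}$. The annihilator of $G$ in $\Z^d$ is $\Lambda$, so $g_k=0$ for $k\notin\Lambda$. The $g_k$ decay rapidly in $\bS^0$ and $|\ell(k)|\le C|k|$. Hence
$$v'(\varphi,z):=\sum_{k\in\Lambda}g_k(z)e^{\im\ell(k)\cdot\varphi}$$
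is a real classical symbol, smooth in $\varphi$, with $\la v'\ra=g$. For every $\e>0$ the function $h_{v-\e v'}=h_v-\e g_0$ satisfies \eqref{nondeg}. Proposition \ref{prop:escape} gives $v-\e v'\in\cV$. \qed

\section{Growth of Sobolev norms for potentials in $\cV$}\label{sec:growth}

We construct a symbol $q(t)$, supported where $|z|^2\asymp t$, that almost increases along the classical flow. We then show that the mass it detects never leaves this region.

\subsection{An almost monotone symbol}

\begin{lemma}\label{lem:q}
Let $\bar v\in\bS^0_*$ be $G$-invariant, and suppose that its principal symbol $h$ has an escape function $a$ with base point $z_*$. Let $b$ be real and satisfy \eqref{bf}, and put $p(t):=\bar v+b(t)$. There are $t_0,c,C>0$ and symbols $q\in C^1([t_0,\infty);\bS^0)$, with $0\le q\le1$, such that:
\begin{enumerate}
\item[(a)] $q(t)$ is supported in $\{a>0,\ ct\le|z|^2\le Ct\}$, and $q(t)=1$ for $|z-\sqrt t\,z_*|\le c\sqrt t$;
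\item[(b)] for all $\rho$ and $j$, $\wp^\rho_j(q(t))\le C_{\rho,j}t^{-\rho}$ and $\wp^\rho_j(\dot q(t))\le C_{\rho,j}t^{-\rho}\big(t^{-1}+\wp(\dot b(t))\big)$;
\item[(c)] $\Op(\dot q+\{p,q\})\ge-\eta(t)$ for some $\eta\in L^1(t_0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e:=h(z_*)$. By compactness there is $\delta>0$ such that
$$\{h,a\}\ge2\delta\quad\text{on}\quad\Gamma:=\{a\ge0,\ |h-e|\le2\delta,\ |M|\le\delta h_0\}.$$
Choose $L\ge1$ with $|a|\le Lh_0$ and $|\{h,h_0\}|\le L-1$. Fix $0<\alpha<\frac12\min(\delta,a(z_*))$ and put $\beta:=\delta\alpha/L$. Let $\chi_1\in C_c^\infty((e-\delta,e+\delta);[0,1])$ equal $1$ near $e$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Define
$$q(t):=\chi_1(p(t))\,\varrho_t,\qquad\varrho_t:=\Big(1-\chi\Big(\frac a{\alpha t}\Big)\Big)\,\chi\Big(\frac{h_0}{Lt}\Big)\,\chi\Big(\frac{2|M|^2}{\beta^2t^2}\Big).$$
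On the support of $\varrho_t$ we have $a\ge\alpha t$, $\alpha t/L\le h_0\le2Lt$ and $|M|\le\beta t\le\delta h_0$. Moreover $\varrho_t(z)=\varrho_1(z/\sqrt t)$, where $\varrho_1\in C_c^\infty(\R^{2d}\setminus\{0\})$ equals $1$ near $z_*$. This gives (b).

As $t\to\infty$, uniformly on the support of $\varrho_t$,
$$p=h+o(1),\quad\{p,a\}=\{h,a\}+o(1),\quad\{p,h_0\}=\{h,h_0\}+o(1),\quad\{p,M\}=o(1).$$
The last relation holds because $\bar v$ is $G$-invariant. For large $t$ we obtain (a), and we see that $q(t)$ is supported in $\Gamma$.

Let $\mathsf D:=\pa_t+\{p,\cdot\}$. Since $\mathsf Dp=\dot b$,
$$\mathsf Dq=\chi_1'(p)\,\dot b\,\varrho_t+g,\qquad g:=\chi_1(p)\,\mathsf D\varrho_t .$$
We claim that $g\ge0$ for large $t$. Indeed, at the points of the support of $\chi_1(p)\varrho_t$ where the corresponding factor of $\varrho_t$ is not locally constant,
\begin{align*}
t\,\mathsf D(a/t)&=\{p,a\}-a/t\ge2\delta-2\alpha-o(1)>0,\\
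t\,\mathsf D(h_0/t)&=\{p,h_0\}-h_0/t\le-1+o(1)<0,\\
t\,\mathsf D(|M|^2/t^2)&=2(M/t)\cdot\{p,M\}-2|M|^2/t^2\le-\beta^2+o(1)<0 .
\end{align*}
The claim follows from the monotonicity of $\chi$. Now $tg$ is bounded in $\bS^0$ and supported in $|z|^2\asymp t$, so $\wp^1_N(g)\le Ct^{-2}$. Proposition \ref{calc}(a) and (d) yield (c), with $\eta=C(t^{-2}+\wp(\dot b))$.
\end{proof}

\subsection{The asymptotic observable}

\begin{lemma}\label{lem:asy}
Let $q$ be as in Lemma \ref{lem:q} and let $Q:=\Op(q)$. Let $W(t)$ be a strongly continuous family of bounded selfadjoint operators, and let $\cU(t)$ be the propagator of $\im\pa_t\psi=W(t)\psi$. Suppose that, for large $t$, there is a $C^1$ family of bounded selfadjoint operators $\tilde Q(t)$ such that
\begin{equation}\label{mono}
\|\tilde Q(t)-Q(t)\|\to0,\qquad\pa_t\tilde Q+\im[W,\tilde Q]\ge-\eta(t),\qquad\eta\in L^1 .
\end{equation}
Then there is a closed subspace $\cN\subset L^2$ of infinite codimension such that $\liminf_{t\to\infty}t^{-s}\|\cU(t)u_0\|_s>0$ for all $u_0\notin\cN$ and $s>0$.
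\end{lemma}

\begin{proof}
The family $A(t):=\cU(t)^*\tilde Q(t)\,\cU(t)-\int_t^\infty\eta$ is bounded and nondecreasing. It converges strongly to a bounded operator $Q_\infty$, and $Q_\infty\ge A(t)$. Put $\cN:=\ker Q_\infty$. For $u_0\notin\cN$, Lemma \ref{lem:q}(b) gives
$$0<\|Q_\infty u_0\|_0=\lim_{t\to\infty}\|Q(t)\,\cU(t)u_0\|_0\le C\liminf_{t\to\infty}t^{-s}\|\cU(t)u_0\|_s .$$

It remains to show that $Q_\infty$ has infinite rank. Let $Y$ be a finite dimensional space of Schwartz functions, and let $\tau_t$ be the unitary phase space translation by $\sqrt t\,z_*$. The symbol of $\tau_t^*Q(t)\tau_t$ is $q(t,\cdot+\sqrt t\,z_*)$. It is bounded by $1$, and by Lemma \ref{lem:q}(a) it tends pointwise to $1$. Wigner transforms of Schwartz functions are integrable, so $\la Q(t)\tau_ty,\tau_ty'\ra\to\la y,y'\ra$ for $y,y'\in Y$. For large $t$ we thus have $Q_\infty\ge A(t)\ge\frac12$, as quadratic forms on $\cU(t)^*\tau_tY$. Hence the rank of $Q_\infty$ is at least $\dim Y$.
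\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}\label{sec:proofii}

Let $v\in\cV$. Take $b$ and $f$ from Lemma \ref{aver}, and $q$ from Lemma \ref{lem:q} with $\bar v=\la v\ra$. With $P:=\Op(p)$ and $F:=\Op(f)$ we have $W=P+\dot F$. Set
$$\tilde Q:=Q-\im[F,Q].$$
In the derivative of $\tilde Q$ the terms containing $\dot F$ cancel, and we get
\begin{equation}\label{ident}
\pa_t\tilde Q+\im[W,\tilde Q]=\dot Q+\im[P,Q]-\im[F,\dot Q]+[W,[F,Q]].
\end{equation}
We apply Proposition \ref{calc}(a),(b) together with Lemma \ref{lem:q}(b), for $\rho=1,2,3$. This gives
\begin{gather*}
\|[F,Q]\|\le C\frac{\wp(f)}t,\qquad\|[F,\dot Q]\|\le C\frac{\wp(f)}t\Big(\frac1t+\wp(\dot b)\Big),\\
\|[W,[F,Q]]\|\le C\frac{\wp(f)}{t^2},\qquad\|\im[P,Q]-\Op(\{p,q\})\|\le\frac C{t^3}.
\end{gather*}
By \eqref{bf}, the first quantity tends to zero and the other three are integrable. So \eqref{ident} and Lemma \ref{lem:q}(c) imply \eqref{mono}. Lemma \ref{lem:asy} gives the lower bound in \eqref{growth} for large $t$. For bounded $t$ it follows from the conservation of the $L^2$ norm. The upper bound is \eqref{upper}. \qed

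\section{Frequencies without sum resonances}\label{sec:nonres}

We now prove part B of Theorem \ref{main}. Let $\mu\in\fg\cap(0,\infty)^d$ be given by Lemma \ref{altern}, and put $K_\mu:=\mu\cdot K$. This operator defines norms equivalent to $\|\cdot\|_s$. Since $\mu\cdot k=0$ for $k\in\Lambda$, it commutes with $\Op(v_{\ell,k})$ for all such $k$.

\subsection{Proof of (iii)}

Let $m\ge2$ be an integer, and let $\psi$ solve \eqref{inter} with $\|\psi(0)\|_{m/2}\le1$. As in \eqref{ident}, and because $[\Op(\la v\ra),K_\mu]=0$,
$$\frac{\di}{\di t}\big\la(K_\mu^m-\im[F,K_\mu^m])\psi,\psi\big\ra=\big\la\big(\im[\Op(b),K_\mu^m]+[W,[F,K_\mu^m]]\big)\psi,\psi\big\ra .$$
The two operators on the right have orders $m-1$ and $m-2$. By \eqref{upper} and \eqref{bf}, the right hand side is at most $C\wp(b)t^{m-1}+C\wp(f)t^{m-2}=o(t^{m-1})$. Likewise $|\la[F,K_\mu^m]\psi,\psi\ra|\le C\wp(f)t^{m-1}=o(t^m)$. Integrating, we find $\|\psi(t)\|^2_{m/2}=o(t^m)$, uniformly in the datum. Interpolation with the $L^2$ norm gives the claim for all $s>0$. \qed

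\subsection{Proof of (iv)}

By Fej\'er summation on $\T^n\times\T^d$, the symbols with finitely many nonzero $v_{\ell,k}$ are dense in $\cX$. Let $v$ be one of them, and define the selfadjoint operators
$$Z(\varphi):=\sum_{\omega\cdot\ell+\nu\cdot k=0}e^{\im\ell\cdot\varphi}\Op(v_{\ell,k}),\qquad X(\varphi):=\sum_{\omega\cdot\ell+\nu\cdot k\ne0}\frac{e^{\im\ell\cdot\varphi}\Op(v_{\ell,k})}{\im(\omega\cdot\ell+\nu\cdot k)} .$$
Then $[Z,K_\mu]=0$ and $\omega\cdot\pa_\varphi X+\im[\nu\cdot K,X]=V-Z$. As in \cite{BGMR21}, the substitution $u=e^{-\im X(\omega t)}y$ replaces $\nu\cdot K+V$ by
$$\nu\cdot K+e^{\im X}Ve^{-\im X}-\int_0^1e^{\im\sigma X}(V-Z)e^{-\im\sigma X}\di\sigma=:\nu\cdot K+Z+R .$$
For any $A\in\cS^0$ we have $e^{\im\sigma X}Ae^{-\im\sigma X}-A=\int_0^\sigma e^{\im\sigma'X}\,\im[X,A]\,e^{-\im\sigma'X}\di\sigma'$. Propositions \ref{calc}(b) and \ref{func}(a) then show that $R\in C^\infty(\T^n;\cS^{-1})$.

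Let $\Pi_N$ be the spectral projector of $K_\mu$ on $[0,N]$. The operator $R$ is a limit in $C^\infty(\T^n;\cS^0)$ of selfadjoint operators $R'$ such that $R'=\Pi_NR'\Pi_N$ for some $N$. To see this, first multiply its symbol by a cutoff at a large radius. The resulting operator has a rapidly decaying matrix in the Hermite basis, which can be truncated. Consequently
$$V':=V+e^{-\im X}(R'-R)e^{\im X}$$
has its symbol in $\cX$, and this symbol is as close to $v$ as we wish. For the perturbation $V'$, the equation for $y$ is
\begin{equation}\label{reduced}
\im\pa_ty=\big(\nu\cdot K+Z(\omega t)+R'(\omega t)\big)y .
\end{equation}
Its Hamiltonian commutes with $\max(K_\mu,N)$, so the $L^2$ norm of $\max(K_\mu,N)^sy(t)$ is constant. The operators $e^{\pm\im X(\varphi)}$ are uniformly bounded on $\cH^s$, and (iv) follows. \qed

\subsection{Proof of (v)}

For fixed $t$, the norm $\|U(t)\|_{\cL(\cH^s)}$ is continuous in $v$, by \eqref{inter}. So for each $s,L>0$ the set
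$$\Big\{v\in\cX:\ \sup_{t\ge0}\|U(t)\|_{\cL(\cH^s)}>L\Big\}$$
is open. It suffices to prove that it is dense. Indeed, we may then intersect over $L\in\N$ and $1/s\in\N$, reach the other values of $s$ by interpolation with $L^2$, and apply the Banach--Steinhaus theorem. We shall perturb the operator $V'$ found above.

Let $\mathsf h_m$, $m\in\N_0^d$, be the Hermite functions. By Proposition \ref{calc}(c), $\Op(v_{\ell,k})$ maps $\mathsf h_m$ to a multiple of $\mathsf h_{m+k}$, or to zero if $m+k\notin\N_0^d$. Thus $\Op(\la v\ra)$ preserves the span of the $\mathsf h_{m+k}$, $k\in\Lambda$. On this span $K_\mu$ is a scalar, so the span is finite dimensional and contains a unit eigenvector $\psi$ of $\Op(\la v\ra)$. We have $e^{\im t\nu\cdot K}Z(\omega t)e^{-\im t\nu\cdot K}=\Op(\la v\ra)$. Hence, if the scalar exceeds $N$, the function
$$e^{-\im t\nu\cdot K}e^{-\im t\Op(\la v\ra)}\psi$$
solves \eqref{reduced}. Since $\nu\cdot k=-\omega\cdot\ell(k)$ for $k\in\Lambda$, it has the form $e^{-\im\lambda t}Y(\omega t)$. Here $\lambda\in\R$, and $Y$ is a trigonometric polynomial whose values are unit vectors of the span. Multiplying $Y$ by a power of $e^{\im\varphi_1}$, we may assume $|\lambda|\le|\omega_1|$.

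We obtain in this way solutions $e^{-\im\lambda_jt}Y_j(\omega t)$ with $K_\mu Y_j=E_jY_j$ and $E_j\to\infty$. Passing to a subsequence, we may assume that $(\lambda_j)$ converges. Fix $\chi\in C_c^\infty((-2,2);\R)$ with $\chi(1)=1$. For indices $j,j'$ with $E_{j'}\ge2E_j$, and for $\e>0$, put
$$A(\varphi):=(\lambda_j-\lambda_{j'})\big(1-\chi(K_\mu/E_j)\big)+\e\big(\la\cdot,Y_j\ra Y_{j'}+\la\cdot,Y_{j'}\ra Y_j\big).$$
Take $j$ large, then $j'$ with $E_{j'}/E_j$ large, and finally $\e$ small. By Proposition \ref{func}, the symbol of $e^{-\im X}Ae^{\im X}$ is then arbitrarily small in $\cX$. Adding this operator to $V'$ adds $A(\omega t)$ to the Hamiltonian in \eqref{reduced}. The new equation has the solution
$$y(t)=e^{-\im\lambda_jt}\big(\cos(\e t)\,Y_j(\omega t)-\im\sin(\e t)\,Y_{j'}(\omega t)\big).$$
At $t=\pi/(2\e)$ we get $\|U(t)\|_{\cL(\cH^s)}\ge c\,(E_{j'}/E_j)^s$, where $c>0$ depends only on $X$, $\mu$ and $s$. This exceeds $L$ when $E_{j'}/E_j$ is large. \qed

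\subsection{Optimality of (iii)}

\begin{proposition}\label{prop:sharp}
Fix $\omega$, $s>0$, and a positive function $\sigma$ with $\sigma(t)\to0$ as $t\to\infty$. There are $v\in\cX$ and $\nu\in(0,\infty)^d$, with no sum resonance, such that some solution satisfies $\limsup_{t\to\infty}\|u(t)\|_s/(\sigma(t)t^s)=\infty$.
\end{proposition}

\begin{proof}
Each $\nu$ in the countable dense set $\omega_1\mathbb Q^d$ has a sum resonance. By Theorem \ref{main}(i) and Baire's theorem, some $v$ belongs to $\cV$ for all these $\nu$. For this $v$, consider the set of $\nu\in\R^d$ such that
$$\limsup_{t\to\infty}\frac{\|U(t)\|_{\cL(\cH^s)}}{\sigma(t)t^s}=\infty .$$
By \eqref{inter}, $\|U(t)\|_{\cL(\cH^s)}$ is continuous in $\nu$ for fixed $t$, so this set is a $G_\delta$. It is dense by Theorem \ref{main}(ii). The vectors $\nu$ with a sum resonance form a countable union of hyperplanes, so the set contains a $\nu\in(0,\infty)^d$ with none. The Banach--Steinhaus theorem provides the solution.
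\end{proof}

\section{Multiplication potentials}\label{sec:mult}

In this section we prove Theorem \ref{mult}. Thus $\nu=(1,\dots,1)$, $\omega=1$, and $G$ is trivial. We write $\phi^t$ for $\phi^{t\nu}$ and put $\bx_z(t):=x\cos t+\xi\sin t$. Equation \eqref{inter} holds with $w(t,z)=V(t,\bx_z(t))$, which is bounded in $C_b^\infty$. The role of $h_v$ is played by
$$h_V(z):=\frac1{2\pi}\int_0^{2\pi}V_0(t,\bx_z(t))\,\di t .$$
This function is homogeneous of degree zero, and it is continuous on $\R^{2d}\setminus\{0\}$ by dominated convergence.

The upper bound in \eqref{growth} holds for every $V\in C^\infty(\T;\mathbf P)$. Indeed, $V$ and $\pa_tV$ are bounded on each $\cH^s$. With $H(t):=H_0+V(t)$, both $\la(H(t)^m-H_0^m)u,u\ra$ and $\frac{\di}{\di t}\la H(t)^mu,u\ra$ are therefore $O(\|u\|^2_{(m-1)/2})$. One concludes by induction on $m$ and interpolation. By Lemma \ref{lem:asy}, it remains to establish \eqref{mono} for $V$ in an open and dense set.

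\subsection{Dimension $d\ge2$: genericity}

Let $\cD:=\{z\ne0:x\wedge\xi=0\}$ be the set of points whose orbit passes through $x=0$. Outside $\cD$ the function $h_V$ is smooth, and it depends continuously on $V$ in the $C^\infty$ topology. Define
$$\cW:=\{V: h_V\text{ has an escape function $a$ with }\{a\ge0\}\cap\cD=\emptyset\}.$$
This set is open, by the argument of Section \ref{sec:open}. To prove that it is dense we use the potentials
$$V^y(t,x):=\frac{x\cdot\bx_y(t)}{\la x\ra},\qquad h^y(z):=h_{V^y}(z)=\frac1{2\pi}\int_0^{2\pi}\frac{\bx_z(t)}{|\bx_z(t)|}\cdot\bx_y(t)\,\di t,\qquad y\in\R^{2d}.$$

\begin{lemma}\label{lem:off}
If $y\in\Sp\setminus\cD$ is a maximum point of $h_V$, then $V+\e V^y\in\cW$ for all $\e>0$.
\end{lemma}

\begin{proof}
For $z=y+y'$ with $y'$ small,
$$h^y(y)-h^y(z)=\frac1{4\pi}\int_0^{2\pi}|\bx_y|\,\Big|\frac{\bx_z}{|\bx_z|}-\frac{\bx_y}{|\bx_y|}\Big|^2\di t=\frac1{4\pi}\int_0^{2\pi}\frac{|\bx_{y'}\wedge\bx_y|^2}{|\bx_y|^3}\,\di t+O(|y'|^3).$$
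If $\bx_{y'}\wedge\bx_y\equiv0$, then evaluating at $t=0,\frac\pi2,\frac\pi4$ and using $y\notin\cD$ gives $y'\in\R y$. So the quadratic form on the right is positive definite on $y^\perp$. Hence $h_V+\e h^y$ satisfies \eqref{nondeg} in a conic neighbourhood of $y$ disjoint from $\cD$, and Proposition \ref{prop:escape} applies.
\end{proof}

Taking $V=0$ and $y$ proportional to $((1,0,\dots,0),(0,1,0,\dots,0))$ gives the example in Theorem \ref{mult}. The density of $\cW$ follows from Lemma \ref{lem:off} and the next result.

\begin{lemma}
If $h_V$ attains its maximum on $\cD$, there is $y$ such that, for all $\e>0$, the function $h_V+\e h^y$ does not attain its maximum on $\cD$.
\end{lemma}

\begin{proof}
After a translation in time we may assume that the maximum point is $y_0=(0,\mathbf e)$, with $|\mathbf e|=1$. Choose a unit vector $\mathbf e'\perp\mathbf e$. Put $y_\sigma:=(\sigma\mathbf e',\mathbf e)$ and $y:=y_1$. If $z\in\cD\cap\Sp$, then $\bx_z(t)=\mathbf f\sin(t-t_1)$ for some $t_1$ and some unit vector $\mathbf f$, and
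$$h^y(z)=\tfrac2\pi\,\mathbf f\cdot(\mathbf e\cos t_1-\mathbf e'\sin t_1)\le\tfrac2\pi=h^y(y_0).$$
So $y_0$ maximizes $h_V+\e h^y$ on $\cD$. We show that this function is larger at $y_\sigma$, for small $\sigma>0$.

The second difference of $V_0(t,\cdot)$ at $\mathbf e\sin t$ with step $\sigma\mathbf e'\cos t$ is at most $C\min(1,\sigma^2/\sin^2t)$ in absolute value. Integrating in $t$, we get $|h_V(y_\sigma)+h_V(y_{-\sigma})-2h_V(y_0)|\le C\sigma$. Since $h_V(y_{-\sigma})\le h_V(y_0)$, it follows that $h_V(y_\sigma)\ge h_V(y_0)-C\sigma$. On the other hand,
$$h^y(y_\sigma)\ge\frac1{2\pi}\int_0^{2\pi}\frac{\sin^2t+\sigma\cos^2t}{|\sin t|+\sigma}\,\di t\ge h^y(y_0)-\sigma+c\,\sigma\log\frac1\sigma .$$
The logarithmic term dominates as $\sigma\to0$.
\end{proof}

\subsection{Dimension $d\ge2$: instability}

Let $V\in\cW$, with escape function $a$. There is $\kappa>0$ such that $|\bx_z(t)|\ge2\kappa|z|$ for all $t$ and all $z$ with $a(z)\ge0$. Take $\zeta\in\bS^0_*$ supported in $\{|x|\ge\kappa|z|/2\}$ and equal to $1$ on $\{|x|\ge\kappa|z|,\ |z|\ge1\}$. Then $v:=\zeta V$ belongs to $\cX$, and $h_v=h_V$ near $\{a\ge0\}$. So $a$ is an escape function for $h_v$. Let $f$, $q$ and $\tilde Q$ be the objects attached to $v$ and $a$ in Section \ref{sec:proofii}.

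The operator $W(t)$ differs from the one attached to $v$ by $\Op(r(t))$, where $r(t):=((1-\zeta)V(t))\circ\phi^t$. This symbol is bounded in $C_b^\infty$. For large $t$ it vanishes near the support of $q(t)$, by Lemma \ref{lem:q}(a). Proposition \ref{calc}(b) and \eqref{bf} give
$$\tilde Q=\Op(q')+O(t^{-2}),\qquad q':=q-\{f,q\}.$$
The symbol $q'$ is bounded in $\bS^0$ and supported in the support of $q$. So its derivatives of order at least four are $O(t^{-2})$, and $r\#_4q'=0$. By Proposition \ref{calc}(e), $\|\Op(r)\tilde Q\|=O(t^{-2})$. Thus $[\Op(r),\tilde Q]$ is integrable in norm, and \eqref{mono} holds for $W$. \qed

\subsection{Dimension $d=1$}

Now every orbit crosses $x=0$, and we use the smoothness in time instead. Let $V_\pm(t):=V_0(t,\pm1)$, and let $\cW$ be the set of $V$ such that $V_+-V_-$ is not $\pi$-periodic. This set is open and dense, and it contains the example in Theorem \ref{mult}. Fix $V\in\cW$.

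In polar coordinates $z=\rho(\cos\theta,\sin\theta)$, the mean in time of $w$ is
$$\bar v(z)=\frac1{2\pi}\int_0^{2\pi}V(t+\theta,\rho\cos t)\,\di t .$$
It is smooth in $z$, and all the derivatives $\pa_\theta^j(\rho\pa_\rho)^k\bar v$ are bounded. Hence $\bar v\in\bS^0_*$. Its principal symbol $h=h_V(\theta)$ satisfies
$$2\pi h'(\theta)=(V_+-V_-)(\theta+\tfrac\pi2)-(V_+-V_-)(\theta-\tfrac\pi2).$$
So $h$ is not constant, and $h'>0$ on some open interval. Take $a:=\alpha(\theta)h_0$, where $\alpha$ is negative outside this interval and positive at one of its points $\theta_*$. Then $\{h,a\}=\alpha h'$, and $\theta_*$ is the only point of $\{\alpha\ge0\}$ at which $h=h(\theta_*)$. Thus $a$ is an escape function. Let $q$ be given by Lemma \ref{lem:q} with $b=0$.

The symbol $f(t):=\frac1{2\pi}\int_0^{2\pi}(\sigma-\pi)w(t+\sigma)\,\di\sigma$ satisfies $\dot f=w-\bar v$. Put
$$f^t(z):=f(t,\phi^{-t}z)=\frac1{2\pi}\int_0^{2\pi}(\sigma-\pi)V(t+\sigma,\bx_z(\sigma))\,\di\sigma .$$
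We claim that, for every nonzero multi-index $\gamma$ and for $\rho\ge2$,
\begin{equation}\label{fest}
|\pa^\gamma f^t|\le C_\gamma\,\rho^{-1}\log\rho,\qquad|\pa^\gamma\pa_\xi f^t|\le C_\gamma\,\rho^{-2}\log\rho .
\end{equation}
The first bound follows from $\int_0^{2\pi}\la\bx_z(\sigma)\ra^{-1}\di\sigma\le C\rho^{-1}\log\rho$. For the second, write
$$\pa^\gamma\pa_\xi f^t=\int_0^{2\pi}k(\sigma)\,(\pa_x^mV)(t+\sigma,\bx_z(\sigma))\,\di\sigma,\qquad m\ge2 .$$
The smooth function $k$ contains the factor $\sin\sigma$, so it vanishes at both endpoints. Split the integral with a smooth cutoff in $\bx_z(\sigma)/\rho=\cos(\sigma-\theta)$. Where $|\bx_z|\ge\rho/4$, the integrand is $O(\rho^{-2})$. Where $|\bx_z|\le\rho/2$ we have $|\dot\bx_z|\ge\rho/2$, and we use
$$\pa_x^mV=\frac1{\dot\bx_z}\Big(\frac{\di}{\di\sigma}\big[\pa_x^{m-1}V\big]-\pa_t\pa_x^{m-1}V\Big).$$
An integration by parts bounds this part by $C\rho^{-1}\int_0^{2\pi}\la\bx_z\ra^{-1}\di\sigma$. This proves \eqref{fest}.

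Let $q_1:=\{f,q\}$, so that $q_1\circ\phi^{-t}=\{f^t,q\circ\phi^{-t}\}$. By \eqref{fest} and Lemma \ref{lem:q}, in every $C^N$ norm,
$$q_1=O(t^{-1}\log t),\qquad\pa_\xi(q_1\circ\phi^{-t})=O(t^{-3/2}\log t),\qquad\{f,\dot q\}=O(t^{-2}\log t).$$
Since $V$ does not depend on $\xi$, Proposition \ref{calc}(c) and (e), with $m=1$, give
$$\|[W,\Op(q_1)]\|=\|[V,\Op(q_1\circ\phi^{-t})]\|=O(t^{-3/2}\log t).$$
Proposition \ref{calc}(e) with $m=3$ gives $\im[W,Q]=\Op(\{w,q\})+O(t^{-3/2})$, because the second order terms cancel in the commutator. For $\tilde Q:=\Op(q-q_1)$ we obtain $\|\tilde Q-Q\|\to0$ and
$$\pa_t\tilde Q+\im[W,\tilde Q]=\Op(\dot q+\{\bar v,q\})+O(t^{-3/2}\log t).$$
By Lemma \ref{lem:q}(c) this implies \eqref{mono}. The proof of Theorem \ref{mult} is complete. \qed

\appendix

\section{Proof of Lemma \ref{aver}}\label{app}

Write $\varphi=(\varphi_1,\varphi')$ and $\omega=(\omega_1,\omega')$, and put $\tau:=2\pi/|\omega_1|$. For $m=(\ell',k)\in\Z^{n-1}\times\Z^d$ choose $\ell_1\in\Z$ so that
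$$\lambda_m:=\omega_1\ell_1+\omega'\cdot\ell'+\nu\cdot k$$
satisfies $|\lambda_m|\tau\le\pi$. Expanding $v(\varphi,\phi^\theta z)$ in Fourier series in $(\varphi',\theta)$ only, we get
$$w(t)=\sum_me^{\im\lambda_mt}g_m(t).$$
Here $g_m$ is continuous and $\tau$-periodic with values in $\bS^0$, and its mean is $c_m:=v_{(\ell_1,\ell'),k}$. Integration by parts gives $\sup_t\wp(g_m(t))\le C\la\ell'\ra^{-n}\la k\ra^{-d-1}$, where the factor in $\ell'$ is absent if $n=1$. Therefore
\begin{equation}\label{summ}
\sum_m\sup_t\wp(g_m(t))<\infty .
\end{equation}
Note also that $\sum_{\lambda_m=0}c_m=\la v\ra$.

\smallskip
\noindent{\bf Step 1: the fast part.} Let $\tilde g:=g_m-c_m$ and $\lambda:=\lambda_m$. If $\lambda\ne0$ and $N\in\N$, then
$$\int_0^{N\tau}e^{\im\lambda t}\tilde g(t)\,\di t=\frac{e^{\im\lambda N\tau}-1}{e^{\im\lambda\tau}-1}\int_0^\tau(e^{\im\lambda t}-1)\tilde g(t)\,\di t ,$$
because $\tilde g$ has mean zero. If $\lambda=0$, the left hand side vanishes. We have $|e^{\im\lambda\tau}-1|\ge\frac2\pi|\lambda|\tau$ and $|e^{\im\lambda t}-1|\le|\lambda|\tau$ on $[0,\tau]$. So the primitive of $e^{\im\lambda t}\tilde g$ vanishing at $0$ is bounded by $C\sup_t\wp(g_m)$, with $C$ independent of $m$. By \eqref{summ}, the sum of these primitives is a function $f_1\in C^1(\R;\bS^0)$ that is bounded in $\bS^0$.

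\smallskip
\noindent{\bf Step 2: the slow part.} Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
$$\Theta(\sigma):=-\im(1-\chi(\sigma))e^{\im\sigma},\qquad\beta(\sigma):=e^{\im\sigma}-\Theta'(\sigma).$$
Then $\beta\in C_c^\infty(\R)$, while $\Theta$ is bounded and vanishes near $0$. Define
$$b(t):=\sum_{\lambda_m\ne0}\beta(\lambda_mt)\,c_m,\qquad f(t):=f_1(t)+\sum_{\lambda_m\ne0}\frac{\Theta(\lambda_mt)}{\lambda_m}\,c_m .$$
These series and their time derivatives converge locally uniformly in $\bS^0$, and $w=\la v\ra+b+\dot f$. For every $\lambda\ne0$,
$$\int_1^\infty\Big|\frac{\di}{\di t}\beta(\lambda t)\Big|\,\di t\le\int_\R|\beta'(\sigma)|\,\di\sigma,\qquad\int_1^\infty\frac{|\Theta(\lambda t)|}{|\lambda|\,t^2}\,\di t\le\int_\R\frac{|\Theta(\sigma)|}{\sigma^2}\,\di\sigma .$$
The right hand sides are finite and do not depend on $\lambda$. Moreover, $\beta(\lambda t)$ and $\Theta(\lambda t)/(\lambda t)$ are bounded uniformly in $\lambda$ and $t$, and they tend to zero as $t\to\infty$ for each $\lambda\neq0$. Now \eqref{bf} follows from \eqref{summ} and dominated convergence. Finally, we replace $b$ and $f$ by their real parts. \qed

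\end{document}
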